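\documentclass[11pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\pk}[1]{\mathbb P\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb E\left\{#1\right\}}
\newcommand{\En}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ch}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}
\title[Finite-time ruin in arbitrary dimension]{Finite-time ruin probability for correlated Brownian motions in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

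\noindent{\bf Abstract:} Let $(W_1,\dots,W_d)$ be a Brownian motion with standard marginals and correlation matrix $\Sigma$, and put
$$\pi_\Sigma(c;ua)=\pk{\sup_{s\in[0,1]}(W_i(s)-c_is)>a_iu,\ i=1,\dots,d}.$$
We find the exact asymptotics of $\pi_\Sigma(c;ua)$ as $u\to\infty$ for every $d$, every nonsingular $\Sigma$ and all $a\in(0,\infty)^d$, $c\in\R^d$, critical parameters included. For singular $\Sigma$ the same formula holds for almost all $a$, and an example shows that it can fail for the remaining ones. We evaluate all one- and two-dimensional Pickands and Piterbarg constants in the formula, among them the constant that D\c ebicki, Hashorva and Krystecki left undetermined for $d=2$. The infinite-horizon asymptotics in dimension $d$ follow as a corollary.

\section{Introduction}
Let $W=(W_1,\dots,W_d)^\top$ be a Brownian motion with standard marginals and constant correlation matrix $\Sigma$. In the Brownian risk model with $d$ portfolios, the $i$th portfolio has initial capital $a_iu$, premium rate $c_i$ and surplus $a_iu+c_is-W_i(s)$ at time $s$. Here $a\in(0,\infty)^d$ and $c\in\R^d$. With $W^*(s)=W(s)-cs$, the component-wise ruin probability is
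$$\pi_\Sigma(c;ua)=\pk{\sup_{s\in[0,1]}W_i^*(s)>a_iu,\ i=1,\dots,d}.$$
Each portfolio may be ruined at its own time. By Brownian scaling, the choice of the horizon $1$ is no restriction. We write $\phi$, $\Phi$ and $\Psi=1-\Phi$ for the standard normal density, distribution function and tail.

For $d=2$ the joint law of the suprema has been studied through the wedge geometry of the problem, see \cite{HKR,RS}. The exact asymptotics of $\pi_\Sigma(c;ua)$ for $d=2$ were obtained by D\c ebicki, Hashorva and Krystecki \cite{DHK}, whose work is our starting point. They treat two dimension-reduction cases and five full-dimensional cases separately. In the main full-dimensional case their constant is an integral whose value they leave open. Parisian versions appear in \cite{Kr}, and the bivariate problem with infinite horizon is solved in \cite{DJR}.

In higher dimensions, exact asymptotics are known for simultaneous ruin, which involves a single time parameter \cite{DHJR,DHKr}. For component-wise ruin, logarithmic asymptotics follow from \cite{DKMR}. The double-sum method has been extended to a class of vector-valued fields in \cite{IK}. As far as we recall, the thesis \cite{KrPhD} also considers $d$ positively correlated components, and we claim no priority in that case. We know of no exact asymptotics for $d\ge3$ and general $\Sigma$. With negative correlations the portfolios may fail in several groups. The order of the groups need not be unique, and at critical parameters a group may split in many ways.

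A question raised in \cite{DHK} is when ruin is comparable to ruin at the terminal time, that is, when
\begin{equation}\label{A}
\pi_\Sigma(c;ua)\sim C\,p(u),\qquad p(u):=\pk{W_i^*(1)>a_iu,\ i=1,\dots,d},
\end{equation}
for some $C\in(0,\infty)$. Our results answer it in every dimension. For a vector $\la$ and an index set $S$, let $\la_S$ be the vector obtained by setting the coordinates outside $S$ to zero.

\begin{theo}\label{th.crit}
Let $\Sigma$ be nonsingular and let $\la$ maximise $2\ell^\top a-\ell^\top\Sigma\ell$ over $\ell\in[0,\infty)^d$. Put $I=\{i:\la_i>0\}$ and $\sigma^2(S)=\la_S^\top\Sigma\la_S$.

(i) If $\sigma^2(S)<\sigma^2(I)$ for all $S\subsetneq I$, then \eqref{A} holds with
$$C=\E{\exp\Big(\sum_{i\in I}\la_i\sup_{s\ge0}(W_i(s)-a_is)\Big)}<\infty.$$

(ii) If $\max_{S\subsetneq I}\sigma^2(S)=\sigma^2(I)$, then $\pi_\Sigma(c;ua)\sim Cu^{m-1}p(u)$ with $C\in(0,\infty)$. Here $m\ge2$ is the largest length of a chain $I=S_1\supsetneq\dots\supsetneq S_m$ on which $\sigma^2$ is constant.

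(iii) If $\sigma^2(S)>\sigma^2(I)$ for some $S\subset I$, then $\lim_{u\to\infty}u^{-2}\log(\pi_\Sigma(c;ua)/p(u))>0$.
\end{theo}

Nonnegative correlations always give case (i). If $a=(1,\dots,1)^\top$ and all correlations equal $\rho$, the three cases correspond to $\rho$ being larger than, equal to and smaller than $-1/(2d-2)$.

Section \ref{s.main} contains the general asymptotic formula, which also covers case (iii), and the evaluation of its constants. The proofs are in Section \ref{s.proofs}, with those of the lemmas postponed to the Appendix. We split the ruin event according to the positions of the maxima. The pieces are disjoint, so no double sums have to be estimated. Each piece is handled by the conditioning argument of the Pickands lemma \cite{Pit}, combined with a change of measure in the spirit of \cite{DY}. The closed forms rest on a formula of Franceschi and Raschel \cite{FR} for reflected Brownian motion.

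\section{Main Results}\label{s.main}
We allow the premium rates to grow with the capital. Fix $\mu\in[0,\infty)^d$ and consider $\pi_\Sigma(c+u\mu;ua)$. The model of the Introduction is $\mu=0$, and other values of $\mu$ will give the infinite horizon.

\subsection{Arbitrary dimension}
Define the energy of a path $f(s)=\int_0^s(\Sigma\ell(r)-\mu)\,dr$, where $\ell\in L^2([0,1],\R^d)$, by $\En(f)=\int_0^1\ell(s)^\top\Sigma\ell(s)\,ds$. All other continuous paths have infinite energy. Let
$$q=\min\Big\{\En(f):\ \max_{s\in[0,1]}f_i(s)\ge a_i,\ i=1,\dots,d\Big\}\in(0,\infty),$$
and call the minimisers \emph{optimal paths}. For $\mu=0$ and nonsingular $\Sigma$, these are the shortest routes from the origin, in the metric given by $\Sigma^{-1}$, that visit all the half-spaces $\{x_i\ge a_i\}$. We assume:
\begin{itemize}
\item[(ND)] For every optimal path $f$ and every $s$, the principal submatrix of $\Sigma$ indexed by $\{i:f_i(s)=a_i\}$ is nonsingular.
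\end{itemize}
\emph{This holds automatically if $\Sigma$ is nonsingular.} For singular $\Sigma$ and $\mu=0$ it holds for all $a$ outside finitely many hyperplanes, because $f(s)$ lies in the range of $\Sigma$.

\smallskip
\noindent\underline{Chains.} By Lemmas \ref{l.struct} and \ref{l.growth} below, there are finitely many optimal paths, and each has the form
\begin{equation}\label{path}
f(s)=\int_0^sv(S_{t^*}(r))\,dr,\qquad v(S):=\Sigma\la_S-\mu,\qquad S_t(r):=\{i\in I:t_i>r\}.
\end{equation}
Here $\la\in[0,\infty)^d$, $I=\{i:\la_i>0\}$, and $t_i^*\in(0,1]$ is the only time at which $f_i=a_i$, $i\in I$. Put
$$J=\{j\notin I:\max f_j=a_j\},\qquad \psi(\ell)=\tfrac12\ell^\top\Sigma\ell-\mu^\top\ell,\qquad g(S)=\psi(\la)-\psi(\la_S).$$
A set $S\subset I$ is \emph{admissible at} $s\in(0,1]$ if $\{i\in I:t_i^*>s\}\subset S\subset\{i\in I:t_i^*\ge s\}$. It is \emph{tight} if it is admissible at some $s$ and $g(S)=0$.

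Let $m=m_f$ be the largest length of a chain $\Ch$ of tight sets $I=S_1\supsetneq\dots\supsetneq S_m$, where $S_m$ may be empty. The \emph{blocks} of such a longest chain are $G_k=S_k\setminus S_{k+1}$, with $S_{m+1}=\emptyset$. They are the groups of portfolios that fail together. On $G_k$ the time $t_i^*$ takes a single value $s_k$. We have $0=:s_0<s_1\le\dots\le s_m=1$, where $s_m=1$ is a convention if $G_m=\emptyset$.

\smallskip
\noindent\underline{Constants.} Each block of a longest chain carries a constant of Pickands type (if $k<m$) or Piterbarg type (if $k=m$):
\begin{gather*}
H_k(T)=\E{\exp\Big(\sum_{i\in G_k}\la_i\sup_{s\in[0,T]}\big(W_i(s)-v_i(S_k)s\big)\Big)},\\
\HH_k=\lim_{T\to\infty}\frac{H_k(T)}T\quad(k<m),\qquad \HH_m=\lim_{T\to\infty}H_m(T).
\end{gather*}
The chain also carries a Gaussian integral over the shifts of the ruin times. With $y_0=y_m=0$, let
$$\mathcal K=\{y\in\R^{m-1}:\ y_k<y_{k+1}\text{ whenever }s_k=s_{k+1}\}.$$
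Put $s(k)=s_k$ and $D_y(k)=\sum_{l=1}^k(y_l-y_{l-1})v(S_l)$ for $k=0,\dots,m$. Extend both to $r\in[0,m]$ by linear interpolation, and set
$$Z_y(r)=W^*(s(r))+D_y(r),\qquad \mathcal R_j=\{r\in[0,m]:f_j(s(r))=a_j\}.$$
Let $\xi_y\in\R^I$ have coordinates $Z_{y,i}(k)$, $i\in G_k$, and let $p_y$ be its density. Define
\begin{equation}\label{Xi}
\Xi(y)=\exp\Big(-\sum_{k<m}y_k\,c^\top\la_{G_k}\Big)\,p_y(0)\,\pk{\max_{r\in\mathcal R_j}Z_{y,j}(r)>0,\ j\in J\ \Big|\ \xi_y=0}
\end{equation}
and $\mathcal G=\int_{\mathcal K}\Xi(y)\,dy$, with no integration if $m=1$. If $J=\emptyset$, the conditional probability equals $1$.

\begin{theo}\label{th.main}
Let $d\ge1$, $a\in(0,\infty)^d$, $c\in\R^d$ and $\mu\in[0,\infty)^d$. Let $\Sigma$ be nonsingular or, more generally, let (ND) hold. Then all the constants $\HH_k$ and $\mathcal G$ exist and lie in $(0,\infty)$, and as $u\to\infty$
\begin{equation}\label{main}
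\pi_\Sigma(c+u\mu;ua)\sim e^{-qu^2/2}\sum_{f\text{ optimal}}C_f\,u^{m_f-1-|I_f|}\,e^{-\beta_fu},
\end{equation}
where $I_f$ is the set $I$ of the path $f$ and
$$\beta_f=\sum_{i\in I}\la_ic_it_i^*,\qquad C_f=\frac1{\prod_{i\in I}\la_i}\sum_{\Ch\text{ longest chain}}\mathcal G\prod_{k=1}^{m}\HH_k.$$
In particular, $\pi_\Sigma(c;ua)\sim Cu^{-\kappa}e^{-qu^2/2-\beta u}$ with $C\in(0,\infty)$, $\beta=\min_f\beta_f$ and $\kappa\in\{1,\dots,d\}$.
\end{theo}

Dimension reduction is the case $I\ne\{1,\dots,d\}$. The critical cases are those in which $J\neq\emptyset$ or some tight set is not visited by the path \eqref{path}.

\subsection{Closed form of the constants}
If $G_m=\emptyset$, then $\HH_m=1$. Blocks with one or two elements can also be evaluated.

\begin{theo}\label{th.const}
Let $G_k$ have one or two elements and write $v=v(S_k)$. Then $\HH_k=\mathcal B$ if $k<m$ and $\HH_m=\mathcal B/\psi(\la)$, where $\mathcal B$ is as follows.

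(i) If $G_k=\{i\}$, then $\mathcal B=\la_iv_i$.

(ii) If $G_k=\{1,2\}$ after relabelling, put $\rho=\Sigma_{12}$, $\alpha=\arccos(-\rho)$, $\nu=\pi/\alpha$ and $V=(v_1^2-2\rho v_1v_2+v_2^2)^{1/2}$. Then
$$\mathcal B=\la_1\la_2\,\nu\sqrt{1-\rho^2}\,\sum_{i=1}^2\frac{\sin\nu\omega_i}{\cos\nu\omega_i-\cos\nu\chi_i},$$
where, for $\{i,j\}=\{1,2\}$,
$$\omega_i=\arccos\frac{v_j-\rho v_i}{V},\qquad \chi_i=\arccos\frac{v_j-\rho v_i-(1-\rho^2)\la_j}{V}.$$
\end{theo}

For blocks of three or more elements we have no closed form. For $d=3$, $\mu=0$ and nonsingular $\Sigma$, such a block occurs only in Theorem \ref{th.crit}(i) with $|I|=3$. For $d=2$ everything is explicit. Let $\varphi_\rho$ denote the density of $(W_1(1),W_2(1))$.

\begin{cor}\label{c.2d}
Let $d=2$, $\Sigma_{12}=\rho\in(-1,1)$ and $a=(1,b)^\top$ with $\max(0,\rho)<b\le1$. Put $A_b=(1-\sqrt{8b^2+1})/(4b)$.

(i) If $\rho>A_b$, then $\pi_\Sigma(c;ua)\sim C_1u^{-2}\varphi_\rho(u+c_1,bu+c_2)$, where
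$$C_1=\frac{2\nu\sqrt{1-\rho^2}}{q}\left(\frac1{\sin\big(\nu\arccos(1/\sqrt q)\big)}+\frac1{\sin\big(\nu\arccos(b/\sqrt q)\big)}\right),$$
with $q=(1-2b\rho+b^2)/(1-\rho^2)$ and $\nu=\pi/\arccos(-\rho)$.

(ii) If $\rho\le A_b$, then $\pi_\Sigma(c;ua)\sim\Pi(c_1,c_2)+\mathbf 1_{\{b=1\}}\Pi(c_2,c_1)$, where
$$\Pi(c_1,c_2)=2\vartheta\,e^{-2bc_2u}\,\Psi\big((1-2b\rho)u+c_1\big).$$
Here $\vartheta=1$ if $\rho<A_b$, and $\vartheta=\Phi\big((c_2-\rho c_1)/\sqrt{1-\rho^2}\big)$ if $\rho=A_b$.
\end{cor}

The constant $C_1$ is the one left open in \cite[Thm 2.2(i)]{DHK}. For $\rho=0$ our formula gives $C_1=4/b$, as independence requires. The 2020 preprint version of \cite{DHK} prints $\sqrt{b^2+8}$ in the threshold, whereas ours is the one used in \cite{Kr}. Its constants below the threshold also differ from ours, for $c=0$ by the factor $\sqrt2\,b/(\rho(2b\rho-1))$.

\subsection{Infinite horizon and singular correlations}
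The next statement extends the type of asymptotics found in \cite{DJR} from two to $d$ dimensions.

\begin{cor}\label{c.inf}
Let $\Sigma$ be nonsingular and $a,c\in(0,\infty)^d$. There are $C,\gamma\in(0,\infty)$ and $\kappa\in\{0,\dots,d-1\}$ such that
$$\pk{\sup_{s\ge0}W_i^*(s)>a_iu,\ i=1,\dots,d}\sim Cu^{-\kappa/2}e^{-\gamma u},\qquad u\to\infty.$$
The right-hand side is given by \eqref{main} with $(u,a,\mu,c)$ replaced by $(\sqrt{Tu},a/T,c,0)$, for any sufficiently large $T$.
\end{cor}

Finally, (ND) cannot be omitted from Theorem \ref{th.main}, since without it the power of $u$ need not be an integer. We do not give a general formula for this exceptional case.

\begin{prop}\label{p.sing}
There are a singular $4\times4$ correlation matrix $\Sigma$ and $a\in(0,\infty)^4$ such that $\pi_\Sigma(0;ua)=u^{-5/2+o(1)}e^{-2u^2}$.
\end{prop}

\section{Proofs}\label{s.proofs}
Below, $C$ and $\eta$ are positive constants that may change from line to line, and $|x|=\sum_i|x_i|$.

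\subsection{Proof of Theorem \ref{th.main}}
We begin with four lemmas, proved in the Appendix. Fix an optimal path $f$.

\begin{lem}\label{l.struct}
(i) The path $f$ has a unique representation \eqref{path}. For $i\in I$, the maximum of $f_i$ equals $a_i$ and is attained only at $t_i^*$. If for each $j\in J$ we choose any $t_j^*$ with $f_j(t_j^*)=a_j$, then $(W_i(t_i^*))_{i\in I\cup J}$ is nondegenerate.

(ii) We have $g\ge0$ on admissible sets, and the sets $S_{t^*}(s)$, $0\le s<1$, are tight.

(iii) Let $i\in I$ and let $S$ be tight and admissible at $t_i^*$. Then $v_i(S)\ge\la_i/2$ if $i\in S$, and $v_i(S)\le-\la_i/2$ if $i\notin S$.
\end{lem}

Call the sets $S_{t^*}(s)$, $0\le s<1$, \emph{visited}. A visited set is comparable by inclusion with every admissible set, so a longest chain contains all visited sets. In any chain that contains them, $t^*$ is constant on each block and equals $1$ on the last one. This justifies the definition of $s_k$.

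Choose $\ve>0$ so small that distinct points of $\{0,1\}\cup\{t_i^*:i\in I\}$ are more than $4\ve$ apart. Put
$$U_i=[t_i^*-\ve,t_i^*+\ve]\cap[0,1],\qquad U=\{t\in(0,1]^I:\max_i|t_i-t_i^*|\le2\ve\}.$$
For $t\in U$, let $W_t=(W_i(t_i))_{i\in I}$ have covariance matrix $\Sigma_t$ and density $\varphi_t$. We take $\ve$ small enough for $\Sigma_t$ to be nonsingular on $U$, and decrease it once more in the proof of Lemma \ref{l.cell}. In expressions involving $\Sigma_t$, we regard $\la$ as a vector indexed by $I$.

For $t\in U$, the set $S_t(s)$ is admissible at $t_i^*$ whenever $|s-t_i^*|\le2\ve$, and it equals $S_{t^*}(s)$ if there is no such $i$. So all the sets $S_t(s)$, $0\le s<1$, are admissible, and every visited set occurs among them. Define
$$f^t(s)=\int_0^sv(S_t(r))\,dr,\qquad \Gamma(t)=\int_0^1g(S_t(s))\,ds\ge0,\qquad \Delta(t)=(a_i-f_i^t(t_i))_{i\in I}.$$
Then
\begin{equation}\label{dual}
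2\sum_{i\in I}\la_i(a_i+\mu_it_i)-\la^\top\Sigma_t\la=2\la^\top a-2\int_0^1\psi(\la_{S_t(s)})\,ds=q+2\Gamma(t),
\end{equation}
because at $t=t^*$ the left-hand side equals $\En(f)=q$ and $\Gamma(t^*)=0$.

\begin{lem}\label{l.growth}
(i) For $t\in U$ we have $|t-t^*|\le C(\Gamma(t)+|\Delta(t)|)$.

(ii) The only path $\tilde f$ with $\En(\tilde f)\le q$ and $\max_{U_i}\tilde f_i\ge a_i$ for all $i\in I$ is $f$. There are finitely many optimal paths.
\end{lem}

Next fix a longest chain and a block $G_k$. If $k<m$, put $\mathbb L_k=\R$ and $\mathcal N_k=\{n\in\N_0^{G_k}:\min_in_i=0\}$. If $k=m$, put $\mathbb L_m=[0,\infty)$ and $\mathcal N_m=\N_0^{G_m}$. Extend $W$ to a two-sided Brownian motion. For $n\in\mathcal N_k$ and $s\in\mathbb L_k$ let
$$S^n(s)=S_k\setminus\{i\in G_k:n_i>s\},\qquad Y^n(s)=W(s)-\int_0^sv(S^n(r))\,dr,\qquad \gamma_k(n)=\int_{\mathbb L_k}g(S^n(s))\,ds.$$
By Lemma \ref{l.struct}(iii), for $i\in G_k$ the process $Y_i^n$ drifts to $-\infty$ at each infinite end of $\mathbb L_k$. So it has an a.s.\ unique maximiser $\hat\tau_i$, which is a.s.\ not an integer. Set
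$$h_k(n)=e^{-\gamma_k(n)}\,\E{\exp\Big(\sum_{i\in G_k}\la_i\big(Y_i^n(\hat\tau_i)-Y_i^n(n_i)\big)\Big);\ \hat\tau_i\in[n_i,n_i+1),\ i\in G_k}.$$

\begin{lem}\label{l.const}
We have $\HH_k=\sum_{n\in\mathcal N_k}h_k(n)\in(0,\infty)$. If $k<m$, then also
\begin{equation}\label{abel}
\HH_k=\lim_{\delta\downarrow0}\ \delta\Big(\sum_{i\in G_k}\la_i\Big)\E{\exp\Big(\sum_{i\in G_k}\la_i\sup_{s\ge0}\big(W_i(s)-(v_i(S_k)+\delta)s\big)\Big)}.
\end{equation}
\end{lem}

Let $X(s)=W^*(s)-u\mu s$, and let $\tau_i$ be the a.s.\ unique maximiser of $X_i$ on $U_i$, $i\in I$. Define
$$E_f=\Big\{\max_{U_i}X_i>a_iu,\ i\in I;\ \ \max_{[0,1]}X_j>a_ju,\ j\notin I\Big\}.$$
For $t$ in the grid $\mathbb T_u=U\cap(1-u^{-2}\N_0)^I$, put
$$E_t=E_f\cap\{t_i-u^{-2}<\tau_i\le t_i,\ i\in I\},\qquad \Theta_u(t)=u^{|I|}e^{qu^2/2+\beta_fu}\,\pk{E_t}.$$
For large $u$, the events $E_t$ partition $E_f$ up to a null set.

\begin{lem}\label{l.cell}
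(i) For all large $u$ and all $t\in\mathbb T_u$,
$$\Theta_u(t)\le C\exp\big(-\eta u^2\Gamma(t)-\eta u^2|t-t^*|^2\big).$$

(ii) Fix a longest chain, $y\in\mathcal K$ and $n^{(k)}\in\mathcal N_k$, $k\le m$. Let $t=t(u)\in\mathbb T_u$ satisfy $t_i=\theta_k-n_i^{(k)}u^{-2}$ for $i\in G_k$, where $\theta_m=1$ and $u(\theta_k-s_k)\to y_k$. Then
$$\lim_{u\to\infty}\Theta_u(t)=\frac{\Xi(y)}{\prod_{i\in I}\la_i}\prod_{k=1}^mh_k(n^{(k)}).$$
\end{lem}

\noindent\underline{Step 1: localisation.} By Schilder's theorem and the contraction principle \cite[Thms 5.2.3 and 4.2.1]{DZ}, $X/u$ satisfies the large deviation principle in the uniform norm, with speed $u^2$ and good rate function $\En/2$. The deterministic term $cs/u$ does not affect this.

Take disjoint open balls $O_f$ around the optimal paths. By Lemma \ref{l.struct}(i), they can be taken so small that on $\{X/u\in O_f\}$ the ruin event coincides with $E_f$. On the closed set of paths that reach all the levels $a_i$ and avoid all the balls, the infimum of $\En$ exceeds $q$. By Lemma \ref{l.growth}(ii), the same holds on the closed set $\{\tilde f\notin O_f:\max_{U_i}\tilde f_i\ge a_i,\ i\in I\}$. Hence
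\begin{equation}\label{loc}
\pi_\Sigma(c+u\mu;ua)=\sum_f\pk{E_f}+O\big(e^{-(q+\eta)u^2/2}\big).
\end{equation}
It remains to show that $u^{1-m}\sum_{t\in\mathbb T_u}\Theta_u(t)\to C_f$.

\smallskip
\noindent\underline{Step 2: sorting the grid by chains.} For $t\in\mathbb T_u$, the tight sets among $S_t(s)$, $0\le s<1$, form a chain $\Ch(t)$ that contains all visited sets. Suppose that $\Ch(t)=\Ch=(S_1,\dots,S_l)$, with blocks $G_k$ and times $s_k$. Put
$$\theta_k=\max_{i\in G_k}t_i\quad(k<l),\qquad\theta_l=1,\qquad n_i=u^2(\theta_k-t_i)\in\N_0\quad(i\in G_k).$$
The pair $(\theta,n)$ determines $t$. All the times of $G_k$ precede those of $G_{k+1}$.

Let $\min_{G_k}t_i\le s<\theta_k$. Then $S_t(s)$ lies strictly between $S_{k+1}$ and $S_k$ if $k<l$, and strictly inside $S_l$ if $k=l$. So it is not tight, and hence $u^2\Gamma(t)\ge\eta|n|$. With $y_k=u(\theta_k-s_k)$, Lemma \ref{l.cell}(i) gives
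\begin{equation}\label{dom}
\Theta_u(t)\le Ce^{-\eta|n|-\eta|y|^2}.
\end{equation}
Each of $y_1,\dots,y_{l-1}$ runs over a grid of mesh $1/u$. The points with $\Ch(t)=\Ch$ therefore contribute $O(u^{l-1})$, and chains with $l<m$ are negligible.

\smallskip
\noindent\underline{Step 3: longest chains.} Let $l=m$. For $y\in\R^{m-1}$ and $n\in\prod_k\mathcal N_k$, round $s_k+y_k/u$ up to a point $\theta_k$ of $1-u^{-2}\mathbb Z$. Let $t(u,y,n)$ be the vector with coordinates $(\theta,n)$. Then
$$u^{1-m}\sum_{t:\,\Ch(t)=\Ch}\Theta_u(t)=\sum_n\int_{\R^{m-1}}\Theta_u(t(u,y,n))\,\mathbf 1\{t(u,y,n)\in\mathbb T_u,\ \Ch(t(u,y,n))=\Ch\}\,dy.$$
If $y\in\mathcal K$, the indicator equals $1$ for large $u$. Indeed, the blocks are then in the right order, and no further tight set can be added to a longest chain. If $y$ lies outside the closure of $\mathcal K$, the indicator is $0$ for large $u$.

By \eqref{dom}, Lemma \ref{l.cell}(ii), dominated convergence and Lemma \ref{l.const}, the above expression tends to $\mathcal G\prod_k\HH_k/\prod_{i\in I}\la_i$, and this limit is finite. Moreover $\Xi>0$ by the nondegeneracy in Lemma \ref{l.struct}(i), and $\mathcal K$ is open and nonempty, so $\mathcal G>0$. Summing over the chains and using \eqref{loc} proves \eqref{main}.

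If $\mu=0$, then Lemma \ref{l.struct}(ii) gives $q=2\psi(\la)=2g(\emptyset)$. So $\emptyset$ is not tight and $1\le m\le|I|$, which gives the range of $\kappa$. \QED

\subsection{Proof of Theorem \ref{th.crit}}
Here $\mu=0$. Put $\bar q=\sigma^2(I)=\la^\top a$. The path $\bar f(s)=s\Sigma\la$ has energy $\bar q$, and $\bar f_i(1)\ge a_i$ for all $i$, with equality for $i\in I$. Conditioning on $W_i^*(1)$, $i\in I$, gives the classical formula (see \cite{HH})
\begin{equation}\label{tail}
p(u)\sim\frac{\mathcal G_0}{\prod_{i\in I}\la_i}\,u^{-|I|}e^{-\bar qu^2/2-u\la^\top c}.
\end{equation}
Here $\mathcal G_0>0$ is the expression \eqref{Xi} for $\bar f$ and the one-element chain $(I)$.

Suppose that $\sigma^2(S)\le\bar q$ for all $S\subset I$. If a path $f$ satisfies $f_i(t_i)\ge a_i$ for $i\in I$, then by the Cauchy--Schwarz inequality
$$\bar q\le\sum_{i\in I}\la_if_i(t_i)=\int_0^1\la_{S_t(s)}^\top f'(s)\,ds\le\Big(\En(f)\int_0^1\sigma^2(S_t(s))\,ds\Big)^{1/2}\le(\bar q\,\En(f))^{1/2}.$$
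So $\bar f$ is optimal. If $\En(f)=\bar q$, equality forces $f'=\Sigma\la_{S_t}$. Then $f=\bar f$ up to the smallest time $t_i$, where $a_i\le f_i(t_i)=a_it_i$. Hence all $t_i=1$ and $f=\bar f$.

For $\bar f$, all subsets of $I$ are admissible, and $S$ is tight exactly when $\sigma^2(S)=\bar q$. Dividing \eqref{main} by \eqref{tail} proves (i) and (ii). In (i) we have $m=1$ and the ratio tends to $\HH_1$.

In case (iii), $\bar f$ violates Lemma \ref{l.struct}(ii), so it is not optimal and $q<\bar q$. The claim follows from \eqref{main} and \eqref{tail}. \QED

\subsection{Proof of Theorem \ref{th.const}}
Write $G=G_k$. Since $S_k$ is tight,
\begin{equation}\label{den}
v^\top\la_G-\tfrac12\la_G^\top\Sigma\la_G=g(S_{k+1})=\begin{cases}0,&k<m,\\ \psi(\la),&k=m.\end{cases}
\end{equation}
For $k=m$ this number is positive, because otherwise $\emptyset$ would extend the chain. Let $\delta=0$ if $k=m$ and $\delta>0$ if $k<m$. Put $\tilde v_i=v_i+\delta>0$ and $M_i=\sup_{s\ge0}(W_i(s)-\tilde v_is)$. We claim that
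\begin{equation}\label{claim}
\big(\tilde v^\top\la_G-\tfrac12\la_G^\top\Sigma\la_G\big)\,\E{e^{\sum_{i\in G}\la_iM_i}}=\tilde{\mathcal B},
\end{equation}
where $\tilde{\mathcal B}$ is $\mathcal B$ computed with $\tilde v$ in place of $v$. For $G=\{i\}$ this holds because $M_i$ is exponential with parameter $2\tilde v_i$.

Let $G=\{1,2\}$. We work in these two coordinates and drop the tildes. By (ND), $|\rho|<1$. By time reversal, $(M_1,M_2)$ has the stationary law of Brownian motion with drift $-v$, orthogonally reflected in the quadrant. Let $F$ be its moment generating function. Theorem 1 of \cite{FR} and the functional equation in Section 2.1 there state that, for $\theta_1,\theta_2\le0$,
\begin{equation}\label{FR}
\big(v^\top\theta-\tfrac12\theta^\top\Sigma\theta\big)F(\theta)=\theta_1F_1(\theta_2)+\theta_2F_2(\theta_1),\qquad F_1(x)=\frac{v_1w'(0)\,x}{w(x)-w(0)}.
\end{equation}
Here $F_1,F_2$ are moment generating functions of finite measures on $[0,\infty)$, the formula for $F_2$ is symmetric, and
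$$w(x)=\cos\big(\nu\arccos z(x)\big),\qquad z(x)=\frac{v_2-\rho v_1-(1-\rho^2)x}{V},$$
continued analytically to $z(x)>-1$.

By Lemma \ref{l.const}, $F(\la)<\infty$. Take $\theta=r\la$ in \eqref{FR} and divide by $r$. The left-hand side is analytic in $\operatorname{Re}r<1$ and stays bounded as $r\uparrow1$. The right-hand side is the transform of a positive measure, so its abscissa of convergence is a singular point (Landau's theorem). It therefore converges for $r<1$, and by monotone convergence the identity holds at $\theta=\la$ with finite terms.

The quadratic $\theta_1\mapsto\frac12\theta^\top\Sigma\theta-v^\top\theta$ has discriminant $V^2(1-z(\theta_2)^2)/(1-\rho^2)$. It is nonpositive at $\theta=\la$, so $|z(\la_2)|\le1$. Thus the formula for $F_1$ extends to $x=\la_2$.

We have $\sin\omega_i=v_i\sqrt{1-\rho^2}/V$ and $\omega_1+\omega_2=\alpha$. Hence $v_1w'(0)=-\nu\sqrt{1-\rho^2}\sin\nu\omega_1\neq0$, and
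$$F_1(\la_2)=\frac{\la_2\,\nu\sqrt{1-\rho^2}\,\sin\nu\omega_1}{\cos\nu\omega_1-\cos\nu\chi_1}.$$
Together with the symmetric formula for $F_2$, this gives \eqref{claim}.

For $k=m$ the theorem follows from \eqref{claim} and \eqref{den}. For $k<m$, the first factor in \eqref{claim} is $\delta\sum_{i\in G}\la_i$, so $\tilde{\mathcal B}\to\HH_k<\infty$ as $\delta\downarrow0$ by \eqref{abel}. In case (ii) both summands of $\tilde{\mathcal B}$ are positive and their numerators have nonzero limits. So the denominators do not vanish in the limit, and $\tilde{\mathcal B}\to\mathcal B$. \QED

\subsection{Proof of Corollary \ref{c.2d}}
In Theorem \ref{th.crit} we have $\la=(1-b\rho,\,b-\rho)^\top/(1-\rho^2)$. Thus $\la_1\ge\la_2>0$, with equality only for $b=1$, and
$$\sigma^2(\{1,2\})-\sigma^2(\{1\})=\la_2\,\frac{b+\rho-2b\rho^2}{1-\rho^2}.$$
This difference has the sign of $\rho-A_b$.

\underline{Case $\rho>A_b$.} Here $m=1$ and \eqref{main} gives the claim with $C_1=\HH_1/(\la_1\la_2)$. In Theorem \ref{th.const} we have $v=a$, $\psi(\la)=q/2$, $\chi_i=\pi/2$ and $\omega_i=\pi/2-\arccos(a_i/\sqrt q)$. Put $x=\nu\pi/2$ and $y=\nu\omega_1=\pi-\nu\omega_2$. The formula for $C_1$ follows from
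$$\sum_{i=1}^2\frac{\sin\nu\omega_i}{\cos\nu\omega_i-\cos x}=\frac{2\cos x\sin y}{\cos^2y-\cos^2x}=\sum_{i=1}^2\frac1{\sin(x-\nu\omega_i)}.$$

\underline{Case $\rho\le A_b$.} Put $L=1-2b\rho$. If $\rho<A_b$, the straight path is not optimal, so an optimal path has $I=\{1,2\}$ and two distinct times, the larger being $1$. If $t_2^*<t_1^*=1$, the equations $g(\{1\})=0$ and $f_i(t_i^*)=a_i$ give
\begin{equation}\label{two}
\la_1=L,\qquad\la_2=-2\rho L,\qquad t_2^*=-b/(\rho L),\qquad\En(f)=L^2.
\end{equation}
Here $t_2^*<1$ precisely because $\rho<A_b$. The opposite order gives the energy $(b-2\rho)^2$ and requires $\rho(2\rho-b)>1$, hence $\rho<-1/2$. Since $(b-2\rho)-L=(1-b)(-2\rho-1)$, it is optimal only for $b=1$.

If $\rho=A_b$, the straight path is the only optimal one, and it satisfies \eqref{two} with $t_2^*=1$. The set $\{1\}$ is tight, and $\{2\}$ is tight only for $b=1$. In both situations it suffices, by symmetry, to compute the contribution of the chain $\{1,2\}\supset\{1\}$.

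For this chain $\HH_1=\la_2^2/2$, $\HH_2=2$ and $\beta_f=Lc_1+2bc_2$. With $t=(1,t_2^*)$,
$$\Xi(y)=e^{2\rho Lc_2y}\,\varphi_t\big(c_1+2\rho^2Ly,\ c_2t_2^*+\rho Ly\big)=\varphi_t\big(c_1,\ c_2t_2^*-\rho Ly\big).$$
The second equality is seen by conditioning on the second coordinate. We have $\mathcal K=\R$ if $\rho<A_b$, and $\mathcal K=(-\infty,0)$ if $\rho=A_b$. Hence $\mathcal G=\vartheta\phi(c_1)/(|\rho|L)$, and the chain contributes
$$\frac{2\vartheta\phi(c_1)}{Lu}\,e^{-L^2u^2/2-(Lc_1+2bc_2)u}\sim\Pi(c_1,c_2).$$
\QED

\subsection{Proof of Corollary \ref{c.inf}}
By scaling, the probability of component-wise ruin on $[0,Tu]$ equals $\pi_\Sigma(\sqrt{Tu}\,c;\sqrt{Tu}\,a/T)$. For $T\ge1$ and large $u$ it is at least $\pk{W_i^*(u)>a_iu,\ i\le d}\ge e^{-Ku}$, where $K$ does not depend on $T$. It differs from the infinite-horizon probability by at most
$$\sum_i\pk{\sup_{s\ge Tu}W_i^*(s)>0}=2\sum_i\Psi(c_i\sqrt{Tu}).$$
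This is negligible once $T\min_ic_i^2>2K$, so Theorem \ref{th.main} gives the asymptotics.

It also shows that $Tq\le2K$. A path with $f_i(1)>0$ has energy at least $c_i^2>q$, so all $t_i^*<1$. Thus $\emptyset$ is tight and $2\le m\le|I|+1$, which gives the range of $\kappa$. \QED

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{l.struct}}
(i) Let $N=\{i:\max f_i=a_i\}$, and choose a maximiser $t_i^*>0$ of $f_i$ for every $i$. For $\ell\in\R^N$ put
$$f^{\ell,t}(s)=\sum_{i\in N}\ell_i\min(s,t_i)\Sigma e_i-\mu s,$$
where $e_i$ is the $i$th unit vector. The path $f$ minimises $\En$ under the finitely many affine constraints $f_i(t_i^*)\ge a_i$. By the Kuhn--Tucker theorem, $f=f^{\la,t^*}$ for some $\la\in[0,\infty)^N$. This is \eqref{path}.

Extend $f'+\mu$ by zero beyond $1$. Its jump at $s$ is $-\sum_{i:\,t_i^*=s}\la_i\Sigma e_i$. By (ND), the vectors $\Sigma e_i$ with $f_i(s)=a_i$ are linearly independent. So $f$ determines $\la$, and it determines $t_i^*$ whenever $\la_i>0$. Since the maximisers were chosen arbitrarily, they are unique for $i\in I$.

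If $\sum_{i\in N}\ell_iW_i(t_i^*)$ has variance zero, then $\En(f^{\ell,t^*})=0$. All the corresponding jumps then vanish, and so $\ell=0$. As $N=I\cup J$, this proves (i).

(ii) For $t\in(0,1]^N$ near $t^*$, let $\ell(t)$ be the maximiser over $[0,\infty)^N$ of the strictly concave function
$$Q(\ell,t)=2\sum_{i\in N}\ell_i(a_i+\mu_it_i)-\operatorname{Var}\Big(\sum_{i\in N}\ell_iW_i(t_i)\Big)=2\ell^\top a-2\int_0^1\psi\big(\ell_{\{i:\,t_i>s\}}\big)\,ds.$$
It is continuous in $t$, and $\ell(t^*)=\la$. The first-order conditions say that $f_i^{\ell(t),t}(t_i)\ge a_i$ for $i\in N$, and that this path has energy $Q(\ell(t),t)$. Being close to $f$, the path also reaches the levels $a_i$, $i\notin N$. Therefore
$$Q(\ell(t),t)\ge q=Q(\la,t^*)\ge Q(\ell(t),t^*).$$

Fix $s\in(0,1]$. Put $S^-=\{i\in I:t_i^*\ge s\}$ and $S^+=\{i\in I:t_i^*>s\}$, and let $P\subset S^-\setminus S^+$. Move the times $t_i^*$, $i\in P$, to $s-\delta$. Dividing the last inequality by $\delta$ and letting $\delta\downarrow0$ gives $\psi(\la_{S^-\setminus P})\le\psi(\la_{S^-})$. If $s<1$, moving them to $s+\delta$ gives $\psi(\la_{S^+\cup P})\le\psi(\la_{S^+})$.

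With $P=S^-\setminus S^+$, the two inequalities show that $\psi(\la_{S_{t^*}(s)})$ is constant on $[0,1)$. The first one then shows that $g\ge0$ on admissible sets.

(iii) Adding or removing $i$ preserves admissibility at $t_i^*$. If $i\in S$, then $0\le g(S\setminus\{i\})=\la_iv_i(S)-\la_i^2/2$. If $i\notin S$, then $0\le g(S\cup\{i\})=-\la_iv_i(S)-\la_i^2/2$. \QED

\subsection{Proof of Lemma \ref{l.growth}}
(i) The functions $\Gamma$ and $\Delta$ are linear combinations of $1$ and the $\min(t_i,t_j)$, and they vanish at $t^*$. On $U$ they are therefore continuous and positively homogeneous of degree one in $t-t^*$. By compactness, it suffices to show that $\Gamma(t)=0$ and $\Delta(t)=0$ imply $t=t^*$.

Suppose that $t\ne t^*$. Among the indices with $t_i\ne t_i^*$, choose $i$ with the smallest $\sigma=\min(t_i,t_i^*)$. Then $f^t=f$ on $[0,\sigma]$.

If $\sigma=t_i<t_i^*$, then $f_i(t_i)=f_i^t(t_i)=a_i$, which contradicts Lemma \ref{l.struct}(i). If $\sigma=t_i^*<t_i$, then for $s\in[t_i^*,t_i)$ the set $S_t(s)$ contains $i$ and is admissible at $t_i^*$. It is tight because $\Gamma(t)=0$. Lemma \ref{l.struct}(iii) gives $f_i^t(t_i)>f_i^t(t_i^*)=a_i$, which contradicts $\Delta(t)=0$.

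(ii) Let $\tilde f'=\Sigma\ell-\mu$ and $\tilde f_i(t_i)\ge a_i$ with $t_i\in U_i$. Expanding the square and using \eqref{dual}, we get
$$0\le\int_0^1(\ell-\la_{S_t})^\top\Sigma(\ell-\la_{S_t})\,ds=\En(\tilde f)-q-2\Gamma(t)-2\sum_{i\in I}\la_i(\tilde f_i(t_i)-a_i).$$
If $\En(\tilde f)\le q$, it follows that $\tilde f=f^t$, $\Gamma(t)=0$ and $\Delta(t)=0$. By (i), $\tilde f=f$.

An optimal path that is uniformly close to $f$ must reach $a_i$ inside $U_i$ for each $i\in I$, so it equals $f$. The set of optimal paths is thus discrete. It is also compact, hence finite. \QED

\subsection{Proof of Lemma \ref{l.const}}
Let $G=G_k\ne\emptyset$ and $V(s)=W(s)-v(S_k)s$. Split the expectation $H_k(T)$ according to the vector $p\in\N_0^G$ of integer parts of the maximisers of the $V_i$ on $[0,T]$.

For $P\subset G$ we have $\frac12\la_P^\top\Sigma\la_P-\la_P^\top v(S_k)=-g(S_k\setminus P)$. With $P(s)=\{i\in G:p_i>s\}$, it follows that
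$$\E{e^{\sum_{i\in G}\la_iV_i(p_i)}}=\exp\Big(-\int_0^\infty g(S_k\setminus P(s))\,ds\Big).$$
Under the measure tilted by this exponential, $V$ has drift $-v(S_k\setminus P(s))$.

If $k=m$, the term of $H_m(T)$ indexed by $p$ is therefore $h_m(p)$, computed with $[0,T]$ in place of $\mathbb L_m$. If $k<m$, write $p_i=n_i+j$ with $n\in\mathcal N_k$ and $j\in\N_0$. As $g(S_{k+1})=0$, the term is $h_k(n)$, computed with $[-j,T-j]$ in place of $\R$.

On the event in the definition of $h_k(n)$, the exponent is bounded by a multiple of the oscillations of the $Y_i^n$ on the unit intervals $[n_i,n_i+1]$. These have uniformly bounded exponential moments. Since the chain is longest, $S^n(s)$ is admissible but not tight for $0\le s<\max_in_i$, so $\gamma_k(n)\ge\eta|n|$. Hence all the terms are at most $Ce^{-\eta|n|}$.

By dominated convergence, the terms tend to $h_k(n)$ as the interval increases to $\mathbb L_k$. Thus $H_m(T)\to\sum_nh_m(n)<\infty$. For $k<m$, averaging over $j$ gives $H_k(T)/T\to\sum_nh_k(n)<\infty$.

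The same splitting writes the expectation in \eqref{abel} as
$$\sum_{j\ge0}\sum_{n\in\mathcal N_k}e^{-\delta\sum_{i\in G}\la_i(n_i+j)}\,h_k^{j,\delta}(n),$$
where $h_k^{j,\delta}(n)$ is computed with the processes $Y_i^n(s)-\delta s$ on $[-j,\infty)$. Again $h_k^{j,\delta}(n)\le Ce^{-\eta|n|}$ for $\delta\le1$, and $h_k^{j,\delta}(n)\to h_k(n)$ as $j\to\infty$ and $\delta\downarrow0$. This gives \eqref{abel}.

Finally, take $n=0$. The vector $\big(Y_i^0(\frac12)-Y_i^0(0),\,Y_i^0(\frac12)-Y_i^0(1)\big)_{i\in G}$ is nondegenerate Gaussian by (ND), and it is independent of the increments outside $[0,1]$. So with positive probability all the $\hat\tau_i$ lie in $(0,1)$, and $h_k(0)>0$. \QED

\subsection{Proof of Lemma \ref{l.cell}}
Put $w_t=(u\Delta_i(t)+c_it_i)_{i\in I}$. Let $\mathbb P_{t,x}$ be the law conditional on $X_i(t_i)=a_iu-x_i/u$, $i\in I$, that is, on $W_t=u\Sigma_t\la+w_t-x/u$. Expanding the Gaussian density at this point and using \eqref{dual}, we obtain
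\begin{equation}\label{theta}
\Theta_u(t)=e^{-u^2\Gamma(t)-u\sum_i\la_ic_i(t_i-t_i^*)}\int_{\R^I}e^{\la^\top x}\,\varphi_t(w_t-x/u)\,\mathbb P_{t,x}\{E_t\}\,dx.
\end{equation}
Let $K_t(s)=\operatorname{Cov}(W(s),W_t)$, which is Lipschitz in $(s,t)$. Under $\mathbb P_{t,x}$, the process $X$ has the law of
\begin{equation}\label{rep}
uf^t(s)+W^*(s)+K_t(s)\Sigma_t^{-1}(w_t-x/u-W_t),\qquad s\in[0,1].
\end{equation}
We use this representation from now on.

(i) We have $e^{\la^\top x}\varphi_t(w_t-x/u)\le\varphi_t(w_t)e^{\ell^\top x}$ with $\ell=\la+\Sigma_t^{-1}w_t/u$. Since $|w_t|/u\le C(\ve+1/u)$, we have $\la_i/2\le\ell_i\le2\la_i$ for small $\ve$ and large $u$.

On $E_t$, each $X_i$ exceeds $a_iu$ somewhere in $(t_i-u^{-2},t_i]$. By \eqref{rep}, this forces $x_i\le\zeta+C|x|/u^2$ for all $i\in I$, where
$$\zeta=C+C|W_t|/u+u\max_{i\in I}\sup_{0\le t_i-s\le u^{-2}}|W_i(s)-W_i(t_i)|.$$
The variable $\zeta$ has exponential moments of every order, bounded uniformly in $u$ and $t$. For large $u$ it follows that on $E_t$
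$$\ell^\top x\le C\sum_i\max(x_i,0)-2\eta|x|\le C\zeta-\eta|x|.$$
Hence the integrand in \eqref{theta} is at most
\begin{equation}\label{xdom}
C\varphi_t(w_t)e^{-\eta|x|}\le Ce^{-\eta u^2|\Delta(t)|^2-\eta|x|}.
\end{equation}
By Lemma \ref{l.growth}(i) and the boundedness of $\Gamma$, we have $|t-t^*|^2\le C(\Gamma(t)+|\Delta(t)|^2)$. The resulting quadratic term in $u|t-t^*|$ absorbs the linear term in the exponent of \eqref{theta}. This proves (i).

(ii) Since $y\in\mathcal K$, we have $u^2(\theta_{k+1}-\theta_k)\to\infty$ for all $k<m$. Thus $u^2\Gamma(t)=\sum_k\gamma_k(n^{(k)})$ for large $u$. Also $u\sum_i\la_ic_i(t_i-t_i^*)\to\sum_{k<m}y_kc^\top\la_{G_k}$.

Let $\theta(\cdot)$ interpolate $\theta_0=0,\theta_1,\dots,\theta_m$ linearly on $[0,m]$. On $[\theta_{k-1},\theta_k]$ the path $f^t$ has velocity $v(S_k)$, except for a time $O(u^{-2})$. Therefore, uniformly in $r$,
\begin{equation}\label{shift}
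u\big(f^t(\theta(r))-f(s(r))\big)\to D_y(r).
\end{equation}
In particular $w_t\to w:=-\mathbb E\xi_y$ and $\varphi_t(w_t-x/u)\to p_y(0)$. It remains to find the limit of $\mathbb P_{t,x}\{E_t\}$ for fixed $x$.

\underline{Coordinates outside $I$.} By \eqref{rep} and \eqref{shift}, almost surely and uniformly in $r$,
$$X(\theta(r))-uf(s(r))\to\hat Z(r):=Z_y(r)+K_{t^*}(s(r))\Sigma_{t^*}^{-1}(w-W_{t^*}).$$
The limit has the law of $Z_y$ given $\xi_y=0$. Hence $\max X_j-a_ju$ tends to $\max_{\mathcal R_j}\hat Z_j$ for $j\in J$, and to $+\infty$ for $j\notin I\cup J$.

The variable $\max_{\mathcal R_j}\hat Z_j$ has no atoms. Indeed, $\mathcal R_j$ is a finite union of integers and intervals $[k-1,k]$. At an integer in $\mathcal R_j$, the variable $\hat Z_j$ is nondegenerate by Lemma \ref{l.struct}(i). On an interval with $s_{k-1}=s_k$ it is affine. On an interval with $s_{k-1}<s_k$ it is an affine function plus an independent Brownian bridge.

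\underline{Coordinates in $I$.} Put $B_u^k(s)=u(W(\theta_k-s/u^2)-W(\theta_k))$. By \eqref{rep}, on bounded subsets of $\mathbb L_k$ and for large $u$,
$$u\big(X(\theta_k-s/u^2)-X(\theta_k)\big)=B_u^k(s)-\int_0^sv\big(S^{n^{(k)}}(r)\big)\,dr+O_{\mathbb P}(1/u)\,|s|.$$
The processes $W,B_u^1,\dots,B_u^m$ are jointly Gaussian Brownian motions whose cross-covariances tend to zero. So they converge jointly to independent Brownian motions. The rescaled processes above thus converge to copies of the $Y^{n^{(k)}}$ that are independent of each other and of $\hat Z$.

Next, the sets $S_t(s)$ are tight except for a time $O(u^{-2})$. By Lemma \ref{l.struct}(iii),
$$f_i^t(s)-f_i^t(t_i)\le-\tfrac12\la_i|s-t_i|+O(u^{-2}),\qquad s\in U_i.$$
The remaining terms of \eqref{rep}, other than $W$, are Lipschitz with constant $O_{\mathbb P}(1)$. The law of large numbers for Brownian motion now gives $u^2(\tau_i-t_i)=O_{\mathbb P}(1)$. By the continuous mapping theorem, jointly for all $k$ and $i\in G_k$, and jointly with the limits for $j\notin I$,
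$$\Big(u^2(\theta_k-\tau_i),\ u\big(X_i(\tau_i)-X_i(t_i)\big)\Big)\ \xrightarrow{d}\ \Big(\hat\tau_i,\ Y_i^{n^{(k)}}(\hat\tau_i)-Y_i^{n^{(k)}}(n_i^{(k)})\Big).$$

The event $E_t$ requires the first variable to lie in $[n_i^{(k)},n_i^{(k)}+1)$ and the second to exceed $x_i$. So for almost every $x$, the probability $\mathbb P_{t,x}\{E_t\}$ converges to the conditional probability in \eqref{Xi} times the product of the corresponding probabilities for the blocks. The bound \eqref{xdom} allows us to pass to the limit in \eqref{theta}. Integrating with $\int_{-\infty}^ze^{\la_ix_i}dx_i=e^{\la_iz}/\la_i$ gives (ii). \QED

\subsection{Proof of Proposition \ref{p.sing}}
Let $B_0,B_1,B_2$ be standard Brownian motions, where $B_1,B_2$ have correlation $-1/2$ and $B_0$ is independent of both. Put
$$\hat W=\big(B_1+\tfrac12B_0,\ B_1-\tfrac12B_0,\ B_2+\tfrac12B_0,\ B_2-\tfrac12B_0\big)^\top,\qquad W=\tfrac2{\sqrt5}\hat W,\qquad a_i=\tfrac2{\sqrt5}.$$
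With $n=u^2$, we must show that all the $\hat W_i$ exceed $n$ on $[0,n]$ with probability $n^{-5/4+o(1)}e^{-2n}$. Put $\Lambda=\lceil\log^2n\rceil$, and call a quantity negligible if it decays faster than every power of $n$.

\underline{Upper bound.} The variance of $\sum_{i\in S}\hat W_i(1)$ is $4$ for $S=\{1,2,3,4\}$, $\{1,2\}$ and $\{3,4\}$. For all other $S$ it is at most $13/4$. For $t$ with positive coordinates in $n-\N_0$, let $\gamma$ be the time in $[0,n]$ during which $\{i:t_i>s\}$ is one of the other sets.

Let $A_t$ be the event that each $\hat W_i$ exceeds $n$ on $[t_i-1,t_i]\cap[0,n]$. Let $\zeta$ be the sum of the oscillations on these intervals, and put $x_i=\hat W_i(t_i)-n$. On $A_t$ we have $-\sum_ix_i\le2\zeta-|x|$. Tilting by $\exp(\sum_i\hat W_i(t_i))$ gives
$$\pk{A_t}\le e^{-2n-3\gamma/8}\,\tilde{\mathbb E}\{e^{2\zeta-|x|}\}.$$
Under $\tilde{\mathbb P}$ all drifts are bounded. So after division by $e^{-2n}$, the contributions of $\gamma>\Lambda$ and of $|x|>\Lambda$ are negligible. By H\"older's inequality, what remains is at most $C_\theta\tilde{\mathbb P}\{|x|\le\Lambda\}^\theta$ for any $\theta\in(0,1)$.

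Let $\gamma\le\Lambda$ and, by symmetry, $t_1=\max_it_i$. Then $n-t_1$, $n-t_2$ and $|t_3-t_4|$ are at most $\Lambda$. So each value of $l=n-t_3$ accounts for $O(\Lambda^3)$ points $t$. Up to negligible probability, $|x|\le\Lambda$ forces
$$B_1(n)-n,\qquad B_2(n-l)-n,\qquad B_0(n),\qquad B_0(n-l)$$
to be $O(\Lambda)$. Since $\tilde{\mathbb E}B_2(n-l)=n-l+O(\Lambda)$, this has negligible probability if $l>\Lambda\sqrt n$. Otherwise its probability is $O(\Lambda^4n^{-3/2}(1+l)^{-1/2})$, by bounding the Gaussian density. Summing over $t$ and letting $\theta\uparrow1$ gives the upper bound.

\underline{Lower bound.} For multiples $l$ of $\Lambda$ in $[\sqrt n,2\sqrt n]$, ruin occurs on
$$A_l=\big\{B_1(n)-n\in[1,2],\ B_2(n-l)-n\in[1,2],\ |B_0(n)|\le1,\ |B_0(n-l)|\le1\big\}.$$
Tilt by the exponential of $2B_1(n)+2B_2(n-l)$, a variable with variance $4n$. On subsets of $A_l$, the measure $\mathbb P$ is comparable with $e^{-2n}\tilde{\mathbb P}$. Under $\tilde{\mathbb P}$, the variables $B_1(n)$ and $B_2(n-l)$ have means $n+l$ and $n-l$. Hence $\tilde{\mathbb P}\{A_l\}\ge\eta n^{-3/2}l^{-1/2}\ge\eta n^{-7/4}$.

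For $l'\ge l+\Lambda$, the event $A_l\cap A_{l'}$ requires $B_2(n-l)-B_2(n-l')\le1$. This has negligible $\tilde{\mathbb P}$-probability, because the increment has mean and variance $l'-l$. The Bonferroni inequality gives the lower bound $\eta\Lambda^{-1}n^{-5/4}e^{-2n}$. \QED

\end{document}
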